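\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{The largest topological clique in a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest $k=\sigma(G_{n,p})$ for which $G_{n,p}$ contains a
subdivision of $K_k$. Classical results leave two gaps: $np\to1$, where the
order of $\sigma$ was raised as an open problem by Fountoulakis, K\"uhn and
Osthus, and $\Omega(n^{-1/2})\le p=o(1)$. We close the first in the whole
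supercritical phase and the second completely. If $p=c/\sqrt n$ then
$\sigma/\sqrt n\to f(c)$ in probability, for an explicit function $f$ with
$f(\infty)=\sqrt2$. From the end of the critical window up to
$np=n^{4/9-\eta}$, we show that w.h.p.\ $\sigma$ is exactly the largest $k$
such that the 2-core has $k$ vertices of degree at least $k-1$. The exponent
$4/9$ is best possible.
\end{abstract}

\section{Introduction}
A complete graph can sit inside another graph as a subgraph, as a minor or as a
subdivision, and in each case one would like to know how large it can be. This
paper deals with subdivisions in the random graph $G_{n,p}$. Let $\sigma(G)$,
the \emph{Haj\'os number} of $G$, be the largest $k$ such that $G$ has $k$
\emph{branch vertices} joined in pairs by internally disjoint paths.

Erd\H{o}s and R\'enyi \cite{ER} asked when a subdivision of $K_k$ first appears
in a random graph. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that if
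$1+\Omega(1)\le np=o(\sqrt n)$ then w.h.p.\ $\sigma(G_{n,p})$ is asymptotic to
the maximum degree. Erd\H{o}s and Fajtlowicz \cite{EF} showed that
$\sigma(G_{n,1/2})=O(\sqrt n)$ w.h.p., so that almost all graphs are
counterexamples to Haj\'os' conjecture. Bollob\'as and Catlin \cite{BC} then
found the asymptotic value $\sqrt{2n/(1-p)}$ for constant $p$.

These results leave out two ranges. One is $np\to1$, where Fountoulakis, K\"uhn
and Osthus \cite[Section 1.2]{FKO} list the order of $\sigma$ as an open
problem. The other is $\Omega(n^{-1/2})\le p=o(1)$. Here Im, Kim, Kim and Liu
\cite[Corollary 1.8]{IKKL} determined $\sigma$ up to logarithmic factors. They
observed that the obstruction changes at $p=n^{-1/2}$ from a shortage of degree
to a shortage of vertices. To our knowledge no asymptotic formula was known in
this range. We give one, and we determine $\sigma$ exactly in a range that
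includes the whole weakly supercritical phase.

Throughout, $G=G_{n,p}$ has vertex set $V=[n]$ and $d=np$. Logarithms are
natural, and $A\approx B$ means that $A/B\to1$ as $n\to\infty$.

\medskip\noindent
{\bf Notation 1:} For $c,x>0$ let $D$ be a Poisson variable with mean $cx$, let
$\psi(z)=\E\, z^{\binom D2}$, and put
\begin{equation}\label{mu}
\mu(c,x)=\min_{0\le z\le1}\left\{\frac{x^2}{2}\left(1-e^{-2\psi'(z)/x^2}\right)
+1-\psi(z)-(1-z)\psi'(z)\right\}.
\end{equation}
We will see in Section \ref{secmatch} that the equation
\begin{equation}\label{root}
x^2=1-e^{-cx}+\mu(c,x)
\end{equation}
has exactly one positive solution $x$. Call it $f(c)$.

\begin{theorem}\label{th1}
If $p\sqrt n\to c$ where $0<c<\infty$, then w.h.p.\
$\sigma(G)\approx f(c)\sqrt n$.
\end{theorem}

For example, $f(1)$ is about $0.88$. At the two ends of the range we have
\begin{equation}\label{ends}
f(c)=c-\tfrac5{12}c^5+O(c^7)\ \text{ as }c\to0,\qquad
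f(c)\to\sqrt2\ \text{ as }c\to\infty .
\end{equation}
Thus Theorem \ref{th1} joins \cite{AKS} to \cite{BC}.

\begin{corollary}\label{cor1}
If $d/\log n\to\infty$ and $p$ is bounded away from $1$, then w.h.p.
\[
\sigma(G)\approx f(p\sqrt n)\sqrt{\frac n{1-p}}.
\]
In particular, w.h.p.\ $\sigma(G)\approx\sqrt{2n}$ when $n^{-1/2}\ll p\ll1$.
\end{corollary}

Now consider smaller $p$. The 2-core of a graph is its largest subgraph of
minimum degree at least two. Let $\kappa(G)$ be the largest $k$ such that at
least $k$ vertices have degree at least $k-1$ in the 2-core of $G$. A
subdivision of $K_k$ with $k\ge3$ lies in the 2-core, and so
$\sigma(G)\le\kappa(G)$ whenever $G$ has a cycle.

\begin{theorem}\label{th2}
Let $\eta>0$ be fixed.
\begin{enumerate}[(a)]
\item If $(d-1)n^{1/3}\to\infty$ and $d\le n^{4/9-\eta}$, then w.h.p.\
$\sigma(G)=\kappa(G)$.
\item If $n^{4/9+\eta}\le d=o(\sqrt n)$, then w.h.p.
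\[
\kappa(G)-\sigma(G)\approx d-\sigma(G)\approx\frac{5d^5}{12n^2}.
\]
\end{enumerate}
\end{theorem}

Part (a) answers the question of \cite{FKO} above the critical window. It also
locates the threshold sought in \cite{ER} on the correct scale.

\begin{corollary}\label{cor2}
Let $d=1+\e$, where $\e\to0$ and $\e^3n\to\infty$.
\begin{enumerate}[(a)]
\item For fixed $k\ge5$, the probability that $G$ contains a subdivision of
$K_k$ tends to $0$ if $\e^{k-1}n\to0$ and to $1$ if $\e^{k-1}n\to\infty$.
\item If $\e=n^{-o(1)}$ then w.h.p.\
$\sigma(G)\approx\log n/\log(\e^{-1}\log n)$.
\end{enumerate}
\end{corollary}

The proofs show that the only obstruction lies in the first step out of the
branch vertices. That step is a local assignment problem. Once it is solved,
the rest of the graph is flexible enough to complete the paths. Theorem
\ref{th1} is proved in Section \ref{sec1} and Theorem \ref{th2} in Section
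\ref{sec2}.

\subsection{Structure near the branch vertices}
For $B\subseteq V$, let $N(B)$ be the set of vertices outside $B$ with a
neighbor in $B$, and let $e(B)$ be the number of edges inside $B$. Let $H_B$ be
the bipartite graph with sides $\binom B2$ and $V\setminus B$ in which a pair
is joined to each of its common neighbors. Write $\nu(B)$ for the matching
number of $H_B$ and put
\[
\Phi(B)=|N(B)|+\nu(B).
\]
Suppose that $B$ is the set of branch vertices of a subdivision of $K_k$. Let
$m_1,m_2,m_3$ count its paths of length one, two and at least three. Then
$m_1\le e(B)$, $m_2\le\nu(B)$ and $m_2+2m_3\le|N(B)|$. Since
$m_1+m_2+m_3=\binom k2$, we get
\begin{equation}\label{nec}
k(k-1)\le2e(B)+\Phi(B).
\end{equation}

We will use the following concentration bound. Let $Z$ be a function of at most
$n$ independent variables $\xi_w$, and suppose that changing one of them
changes $Z$ by at most 2. Suppose also that each $\xi_w$ lies, with probability
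at least $1-q$, in a set of values within which changing $\xi_w$ does not affect
$Z$. The Doob martingale of $Z$ then has increments bounded by 2 and
conditional variances at most $4q$. Freedman's inequality \cite{Fr} gives
\begin{equation}\label{conc}
\Pr(|Z-\E Z|\ge t)\le2\exp\left\{-\frac{t^2}{8nq+4t}\right\}.
\end{equation}

\begin{lemma}\label{upper}
Let $n^{1/3}\le d=O(\sqrt n)$ and $k=\Theta(d)$. If
$k^2\ge\E\Phi([k])+2d^{3/2}\log n$, then w.h.p.\ $\sigma(G)<k$.
\end{lemma}
\begin{proof}
Fix a $k$-set $B$ and let $\xi_w$ be the set of neighbors in $B$ of $w\notin B$.
We can apply \eqref{conc} to $\Phi(B)$ with $q=kp$. It shows that
$\Phi(B)<\E\Phi([k])+d^{3/2}\log n$ with probability
$1-e^{-\Omega(d\log^2n)}$. The variable $e(B)$ is binomial with mean $O(d)$, so
it is $O(d\log n)$ with probability at least $1-n^{-2k}$. Hence w.h.p.\
\eqref{nec} fails for all of the at most $n^k$ sets $B$.
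\end{proof}

\noindent
{\bf Notation 2:} A \emph{frame} on $B$ assigns to some of the pairs
$\{u,v\}\subseteq B$ a common neighbor, called the \emph{link} of the pair. It
also assigns to each $u\in B$ a set $A_u$ of neighbors, called \emph{private} to
$u$. All of these vertices lie outside $B$, and no vertex is used twice. The
\emph{score} of $u$ is
\[
y_u=|A_u|+|\{v:\{u,v\}\text{ has a link}\}|.
\]
We note three properties.
\begin{enumerate}[{\bf F1}]
\item A frame on $B$ gives a frame on any $B'\subseteq B$ with the same scores.
For $u\in B'$ and $v\notin B'$, we make the link of $\{u,v\}$, if there is one,
private to $u$.
\item A matching $M$ of $H_B$ gives a frame with $\sum_uy_u=|M|+|N(B)|$. The
matched vertices of $N(B)$ are the links, and every other vertex of $N(B)$ is
made private to one of its neighbors in $B$.
\item If all scores are at least $|B|-1$, then we can choose distinct vertices
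$a_{uv}\in A_u$ and $a_{vu}\in A_v$ for the unlinked pairs $\{u,v\}$. To obtain
a subdivision of $K_{|B|}$ it suffices to join each $a_{uv}$ to $a_{vu}$, by
disjoint paths that avoid $B$ and the links.
\end{enumerate}

\section{Proof of Theorem \ref{th1}}\label{sec1}
In Sections \ref{secmatch}--\ref{secjoin} we have $p\sqrt n\to c$, and $B$ is a
fixed set of size $k\approx x\sqrt n$ for a constant $x>0$.

\subsection{The matching number of $H_B$}\label{secmatch}
We use a theorem of Bordenave, Lelarge and Salez \cite[Theorem 3]{BLS}, which
extends the Karp--Sipser formula. Suppose that a sequence of bipartite graphs
with sides $V^a,V^b$ converges locally to the unimodular two-type
Galton--Watson tree whose degree distributions have generating functions
$\phi$ and $\psi$ and finite means. Then the matching number, divided by
$|V^a|$, tends to
\begin{equation}\label{BLS}
\min_{0\le z\le1}\left\{1-\phi\left(1-\frac{\psi'(z)}{\psi'(1)}\right)
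+\frac{\phi'(1)}{\psi'(1)}\bigl(1-\psi(z)-(1-z)\psi'(z)\bigr)\right\}.
\end{equation}
In this tree, each vertex other than the root has the size-biased degree
distribution of its type.

\begin{lemma}\label{mean}
$\E\nu(B)/n\to\mu(c,x)$ and $\E|N(B)|/n\to1-e^{-cx}$.
\end{lemma}
\begin{proof}
The neighborhoods in $B$ of the vertices $w\notin B$ are independent. Their
sizes are $\Bin(k,p)$, which converges to $D=\Po(cx)$. This proves the second
claim and shows that the degree of $w$ in $H_B$ converges to $\binom D2$.

Explore $H_B$ breadth first from a random vertex of either side. After a
bounded number of steps we have met $O(1)$ vertices of $B$. All we know about
an undiscovered $w$ is that it is not a common neighbor of any of $O(1)$
processed pairs. So it is a common neighbor of the next pair with probability
$(1+O(p))p^2$, and this pair has asymptotically $\Po(c^2)$ children. W.h.p.\ no
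child is adjacent to a third vertex of $B$ that has already been met, so no
cycle is formed. Each child has asymptotically $2+\Po(cx)$ neighbors in $B$,
which is the law of $D$ biased by $\binom D2$. By the same argument,
explorations from two random roots are asymptotically independent.

Thus $H_B$ converges locally, in probability, to the tree with
$\phi(z)=e^{c^2(z-1)}$ and with $\psi$ as in Notation 1. We have
$|V^a|\approx x^2n/2$ and $\psi'(1)=c^2x^2/2$. Applying \eqref{BLS} along almost
surely convergent subsequences gives $\nu(B)/n\to\mu(c,x)$ in probability.
Finally, $\nu(B)\le n$.
\end{proof}

Put
\[
g(x)=\frac{1-e^{-cx}+\mu(c,x)}{x^2},\qquad\text{so that}\qquad
\E\Phi(B)\approx g(x)k^2.
\]
For $0<t<1$, a random subset of $B$ of size $\lfloor tk\rfloor$ retains each
edge of a maximum matching of $H_B$ with probability $\approx t^2$. So
$\mu(c,tx)\ge t^2\mu(c,x)$. As $(1-e^{-cx})/x^2$ is strictly decreasing, so is
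$g$. Moreover $g$ is jointly continuous in $c$ and $x$, it tends to infinity as
$x\to0$, and $g(x)\le2/x^2$. It follows that \eqref{root} has a unique positive
solution, that $f$ is continuous, and that $f\le\sqrt2$.

If $x>f(c)$ then $g(x)<1$, and Lemma \ref{upper} shows that w.h.p.\
$\sigma(G)<k$. This is the upper bound in Theorem \ref{th1}.

\subsection{A balanced frame}
Now let $x<f(c)$ and write $g(x)=1+4\delta$ with $\delta>0$. By {\bf F2}, a
maximum matching gives a frame whose average score is large enough. We need
almost every score to be large, and we arrange this by choosing the matching
locally.

We use the following result of Nguyen and Onak \cite{NO}; see also Elek and
Lippner \cite{EL}. For all $\Delta$ and $\beta>0$ there are a radius $R$ and a
rule with this property. Give independent uniform $[0,1]$ labels to the
vertices of any graph $H$ of maximum degree at most $\Delta$. The rule accepts
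or rejects each edge according to the isomorphism type of its labelled
$R$-neighborhood. The accepted edges form a matching whose expected size is
within $\beta|V(H)|$ of the maximum.

\begin{lemma}\label{balanced}
Looking only at the edges that meet $B$, we can w.h.p.\ find a frame on $B$ in
which all but at most $\log n$ of the scores are at least $(1+\delta)k$.
\end{lemma}
\begin{proof}
Let $C$ be a large constant. Delete from $H_B$ the edges at every $w$ that has
more than $C$ neighbors in $B$. Then delete the edges at every pair that still
has degree more than $C$. The resulting graph $H'$ has maximum degree at most
$C^2$. The degrees in $H_B$ have bounded second moments, so for large $C$ we
delete at most $\delta k^2/4$ edges in expectation. Applied to $H'$ with small
$\beta$, the local rule produces a matching $M$ with
$\E|M|\ge\E\nu(B)-\delta k^2/2$.

Let every $w\in N(B)$ choose a uniformly random neighbor in $B$. Form a frame as
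in {\bf F2}, making $w$ private to its chosen neighbor if $w$ is unmatched. The
construction is symmetric in the vertices of $B$. So, for large $n$ and every
$u\in B$,
\[
\E y_u=\frac{\E|M|+\E|N(B)|}{k}\ge(1+3\delta)k.
\]
The vector $y=(y_u)$ is a function of $O(n)$ independent variables. These are
the labels, and for each $w\notin B$ its neighborhood in $B$ together with its
choice. Changing one variable changes $O(1)$ edges and labels of $H'$. It
therefore changes $O(1)$ edges of $M$, and changes $y$ by $O(1)$ in the
$\ell_1$ norm. Summing the Efron--Stein inequality over the coordinates of $y$
gives
\[
\sum_{u\in B}\Var y_u=O(n).
\]
By Chebyshev's inequality, the expected number of scores below $(1+\delta)k$ is
$O(n/k^2)=O(1)$. Now apply Markov's inequality.
\end{proof}

\subsection{Joining the unlinked pairs}\label{secjoin}
Use {\bf F1} to restrict the frame of Lemma \ref{balanced} to the set $B'$ of
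vertices with score at least $(1+\delta)k$. Take the unlinked pairs
$\{u,v\}\subseteq B'$ one at a time. For each, look for an edge between an
unused vertex of $A_u$ and an unused vertex of $A_v$, and use it to join $u$ to
$v$ by a path of length three.

The bound on the scores means that each $A_u$ always has at least $\delta k$
unused vertices. The edges between $A_u$ and $A_v$ have not been examined
before. So the probability that we ever fail is at most
$k^2(1-p)^{\delta^2k^2}=e^{-\Omega(\sqrt n)}$. Hence w.h.p.\
$\sigma(G)\ge k-\log n$, and Theorem \ref{th1} follows. \qed

\subsection{Proof of \eqref{ends} and Corollary \ref{cor1}}
Write $\lambda=cx$. First let $c\to0$ and $x=f(c)$. Lemma \ref{mean} shows that
$0\le\mu\le\Pr(D\ge2)$. So $1-e^{-\lambda}\le x^2\le\lambda$, which gives
$x=c+O(c^3)$. Uniformly in $z$ we have $\psi'(z)=\lambda^2/2+O(\lambda^3)$.
Expanding the exponential, the expression minimized in \eqref{mu} is
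\[
1-\psi(z)+z\psi'(z)-\frac{c^4x^2}{4}+O(c^8).
\]
The function $1-\psi(z)+z\psi'(z)$ is increasing and equals $\Pr(D\ge2)$ at
$z=0$. Since $\Pr(D\ge1)+\Pr(D\ge2)=\lambda-\lambda^3/6+O(\lambda^4)$, equation
\eqref{root} becomes
\[
x^2=cx-\frac{c^3x^3}{6}-\frac{c^4x^2}{4}+O(c^8).
\]
Dividing by $x$ gives the first part of \eqref{ends}.

Next fix $x<\sqrt2$ and let $c\to\infty$. With probability $1-o(1)$ we have
$\lambda^2/3\le\binom D2\le\lambda^2$. Also
\[
1-\psi(z)-(1-z)\psi'(z)=\Pr\left(\Bin\left(\tbinom D2,1-z\right)\ge2\right).
\]
This tends to 1 uniformly over $1-z\ge\lambda^{-2}\log\lambda$. For all other
$z$ we have $\psi'(z)=\Omega(\lambda^2z^{\lambda^2})=\Omega(\lambda)$, and then
the first term in \eqref{mu} tends to $x^2/2$. Hence
$\liminf g(x)\ge x^{-2}+1/2>1$, so $f(c)>x$ for large $c$. This proves
\eqref{ends}.

For Corollary \ref{cor1}, pass to a subsequence along which $p\to p_0$ and
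$p\sqrt n\to c\in[0,\infty]$. The case $c=0$ follows from \cite{AKS} and
\eqref{ends}. The case $0<c<\infty$ follows from Theorem \ref{th1} and the
continuity of $f$. If $p_0>0$, use \cite{BC}, \eqref{ends} and the monotonicity
of $\sigma$. If $c=\infty$ and $p_0=0$, monotonicity gives the lower bound from
Theorem \ref{th1} with large $c$, and the upper bound from \cite{BC} with a
small constant edge probability. \qed

\section{Proof of Theorem \ref{th2}}\label{sec2}

\subsection{A multigraph model}
For part (a) we want to condition on degrees. Let $\theta=-\log(1-p)$ and let
$m$ be Poisson with mean $\theta n^2/2$. Choose $2m$ vertices independently and
uniformly, and pair them consecutively to form a multigraph $G^*$. Pairs of
distinct vertices receive independent $\Po(\theta)$ numbers of edges. So we may
take $G$ to be the underlying simple graph of $G^*$. A subdivision of a complete
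graph has no loops or parallel edges, and so, provided that $G$ has a cycle,
\[
\sigma(G^*)=\sigma(G)\le\kappa(G)\le\kappa(G^*).
\]
For part (a) it therefore suffices to show that
\begin{equation}\label{goal}
\text{w.h.p. }\quad\sigma(G^*)\ge\kappa(G^*).
\end{equation}

Given its degrees, $G^*$ is a \emph{configuration multigraph}: it is obtained
from a uniformly random pairing of the half-edges. The \emph{kernel} of a
multigraph is obtained from its 2-core by deleting the cycle components and
suppressing the vertices of degree two. Given its own degrees, the kernel of
$G^*$ is also a configuration multigraph. Indeed, deleting a vertex of degree
one reveals one pair and leaves the rest of the pairing uniform. Suppressing a
vertex of degree two, or deleting it if it carries a loop, is a map under which
all pairings of the other half-edges have equally many preimages.

We need the following facts when $d=1+\e$, $\e\to0$ and $\e^3n\to\infty$.
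\begin{enumerate}[{\bf K1}]
\item W.h.p.\ every component of $G$ except the largest is a tree or unicyclic,
every component has $o(n)$ edges, and the components that are not trees have
$o(n)$ edges in total. See \cite[Chapter 5]{JLR}.
\item There is a random $\Lambda$, with $\Lambda\approx2\e$ w.h.p., for which
the following holds. Take $n$ independent $\Po(\Lambda)$ variables, discard
those less than 3, and condition on the sum of the rest being even. Any
property that this multiset has w.h.p.\ also holds w.h.p.\ for the degrees of
the kernel of $G$. This is part of a theorem of Ding, Kim, Lubetzky and Peres
\cite[Theorem 2]{DKLP}; see also {\L}uczak \cite{Lu}.
\end{enumerate}
The parity condition has probability at least $1/2-o(1)$, so it can be ignored
when proving that something holds w.h.p. In particular the kernel w.h.p.\ has
$\approx\frac43\e^3n$ vertices, and it is w.h.p.\ cubic if $\e=o(n^{-1/4})$.

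\subsection{Proof of \eqref{goal} for $d\le n^{1/25}$}

\begin{lemma}\label{config}
Consider a configuration multigraph with $M\to\infty$ half-edges and all degrees
between $3$ and $M^{1/20}$. Let $B$ be a given set of $k$ vertices, each of
degree at least $k-1$. Then w.h.p.\ $B$ is the set of branch vertices of a
subdivision of $K_k$.
\end{lemma}
\begin{proof}
For each ordered pair $(u,v)$ of distinct vertices of $B$, choose a different
half-edge at $u$. Declare it the only \emph{open} half-edge of a tree $T_{uv}$.
There are $O(M^{0.1})$ trees. A \emph{step} for a tree reveals the partner of
one of its open half-edges. If the partner is at a vertex outside $B$ and
outside all of the trees, we add that vertex to the tree and open its other
half-edges. The number of open half-edges of the tree then goes up by at least
one. Otherwise the step is a \emph{collision}, and we discard the two
half-edges.

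First let every tree take $t_1=\lceil M^{0.3}\rceil$ steps. There are
$O(M^{0.4})$ steps in all, and the vertices involved carry $O(M^{0.45})$
half-edges. The probability of a collision is therefore $O(M^{-0.15})$. So
w.h.p.\ every tree now has more than $t_1$ open half-edges.

Next let every tree take $t_2=\lceil M^{0.52}\rceil$ further steps, stopping if
it has no open half-edge. The expected number of collisions is
$O(M^{0.62}\cdot M^{0.67}/M)=O(M^{0.29})$, so w.h.p.\ there are fewer than
$t_1/4$. Each collision removes at most two open half-edges. Hence no tree
stops, and each finishes with at least $t_2$ open half-edges.

The remaining half-edges are paired uniformly. The probability that no open
half-edge of $T_{uv}$ is paired with one of $T_{vu}$ is at most
$(1-t_2/M)^{t_2/2}\le\exp\{-M^{0.04}/2\}$. So w.h.p.\ $T_{uv}$ is joined to
$T_{vu}$ for all $u,v$. The trees are disjoint outside $B$, and we obtain the
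required paths.
\end{proof}

It remains to check that the kernel of $G^*$ w.h.p.\ satisfies the hypotheses on
$M$ and on the degrees. We then have $\kappa(G^*)\ge4$, this number is determined
by the degrees of the kernel, and \eqref{goal} follows from Lemma \ref{config}.

\noindent{\bf Case 1: $d\le1+n^{-0.3}$.} By {\bf K2} the kernel of $G$ is
w.h.p.\ cubic, and its size tends to infinity. Condition on $G$. A component
with $s$ vertices and edges in total gains a loop or a parallel edge in $G^*$
with probability $O(s/n)$, and gains two with probability $O(s^2/n^2)$. By
{\bf K1}, w.h.p.\ the extra edges fall into distinct tree components. Then $G^*$
and $G$ have the same kernel.

\noindent{\bf Case 2: $1+n^{-0.3}<d\le\log^2n$.} The number of vertices in the
kernel cannot decrease when edges are added. So {\bf K2}, with $\e=n^{-0.3}$,
shows that w.h.p.\ $M\ge n^{0.1}$. The maximum degree of $G^*$ is w.h.p.\
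$O(\log^2n)$.

\noindent{\bf Case 3: $\log^2n<d\le n^{1/25}$.} W.h.p.\ all degrees lie between
$d/2$ and $2d$. Then $G^*$ is its own kernel, and $2d\le n^{1/20}\le M^{1/20}$.

\subsection{Disjoint paths}
For larger $d$ we will build a frame and then use {\bf F3}. The paths come from
the next lemma, which is a variant of a theorem of Broder, Frieze, Suen and
Upfal \cite{BFSU}. Its proof combines two known devices, a hypergraph version of
Hall's theorem and repeated shrinking of a set of sources; see for example
\cite{DKN,Mo}.

\begin{lemma}\label{paths}
Let $n^{1/25}\le d\le\sqrt n$. W.h.p.\ the following holds for all
$W\subseteq X\subseteq V$ such that $|X|\le n/10^4$ and every vertex outside $W$
has at most $d/4$ neighbors in $X$. Any disjoint pairs $\{a_i,b_i\}$ of vertices
of $X\setminus W$ can be joined by disjoint paths of $G$ whose interiors avoid
$X$.
\end{lemma}
\begin{proof}
Let $s_0=\lfloor n/(10d)\rfloor$. If $|S|\le s_0$ then $|N(S)|$ is binomial with
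mean at least $0.9d|S|$. Chernoff and union bounds show that w.h.p.\
$|N(S)|\ge3d|S|/4$ for all such $S$. Also, w.h.p.\ any two disjoint sets of size
at least $n/50$ are joined by an edge. Assume both properties. For
$S\subseteq V\setminus W$, it follows that
\begin{equation}\label{expand}
\text{at least $\tfrac d2\min\{|S|,s_0\}$ vertices outside $X$ have a neighbor
in $S$.}
\end{equation}

Haxell's theorem \cite{Ha} concerns finitely many families $\mathcal F_i$ of
nonempty sets of size at most $r$. Suppose that for every nonempty index set $I$
and every set $Z$ with $|Z|\le(2r-1)(|I|-1)$, some member of
$\bigcup_{i\in I}\mathcal F_i$ avoids $Z$. Then one can choose pairwise disjoint
sets, one from each family. We take $r=106$, and let $\mathcal F_i$ consist of
the interiors of $a_i$--$b_i$ paths that avoid $X$ and have size between 1 and
$r$. Fix $I$ and $Z$, and note that $|Z|\le r|X|\le n/50\le ds_0/4$.

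For $A\subseteq X\setminus W$ and $j\ge1$, let $R_j(A)$ be the set of last
vertices of walks of length between 1 and $j$ that start in $A$ and afterwards
avoid $X\cup Z$. We claim that
\begin{equation}\label{claim}
\text{if $|A|\ge|I|/2$, then some $a\in A$ has $|R_{53}(\{a\})|\ge n/50$.}
\end{equation}
Here $|Z|\le4r|A|$, so $|Z|\le\frac d4\min\{|A|,s_0\}$. By \eqref{expand} and
induction,
\[
|R_1(A)|\ge\tfrac d4\min\{|A|,s_0\},\qquad
|R_{j+1}(A)|\ge\tfrac d4\min\{|R_j(A)|,s_0\}.
\]
Since $(d/4)^{26}>n$, we get $|R_{27}(A)|\ge n/50$. Now suppose that
$A'\subseteq A$ has $|R_j(A')|\ge n/50$. Split $A'$ as evenly as possible into
$\lfloor d/10\rfloor$ parts. Some part $A''$ has $|R_j(A'')|\ge s_0$, and then
\eqref{expand} gives $|R_{j+1}(A'')|\ge n/50$. After 26 such rounds a single
vertex is left. This proves \eqref{claim}.

By \eqref{claim}, more than half of the $i\in I$ have
$|R_{53}(\{a_i\})|\ge n/50$, and the same is true with $b_i$ in place of $a_i$.
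So for some $i\in I$ both sets are this large. They intersect or are joined by
an edge, which gives a member of $\mathcal F_i$ that avoids $Z$.
\end{proof}

\subsection{The vertices of large degree}
In this subsection and the next, $n^{1/25}\le d\le n^{4/9-\eta}$. Let
$k=\kappa(G^*)$, and let $W$ be the set of vertices of degree at least $k-1$ in
$G^*$. Put $L=\sqrt d\log n$.

\begin{lemma}\label{degrees}
W.h.p.\ the degree sequence of $G^*$ has the following properties.
\begin{enumerate}[(a)]
\item All degrees are $d+O(\sqrt{d\log n})$. In particular $G^*$ is its own
2-core.
\item For each $j\ge k-1$, at most $L$ vertices have degree $j$.
\item $k+\sqrt d/\log n\le|W|\le2d$.
\end{enumerate}
\end{lemma}
\begin{proof}
As in Poisson cloning \cite{Kim}, we may treat the degrees as independent
$\Po(n\theta)$ variables. Indeed, given that the sum is $2m$, both sequences have
the same multinomial law. By Stirling's formula,
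$\Pr(\Po(\theta n^2/2)=m)/\Pr(\Po(\theta n^2)=2m)$ is bounded for $m$ within any
fixed number of standard deviations of its mean. So any property that holds
w.h.p.\ for independent degrees holds w.h.p.\ for $G^*$. Note that
$n\theta=d+o(1)$.

Let $J$ be the set of integers within $2\sqrt{d\log n}$ of $d$. W.h.p.\ all
degrees lie in $J$. This gives (a) and shows that $k-1\in J$. Let $N_j$ be the
number of degrees that are at least $j$. Put $Q_j=\E N_j$ and
$q_j=Q_j-Q_{j+1}$. From $q_{i+1}/q_i=n\theta/(i+1)$ we obtain, for $j\in J$,
\begin{equation}\label{hazard}
q_j=O\left(Q_{j+1}\sqrt{\frac{\log n}{d}}\right),\qquad\text{and}\qquad
q_j=\Omega\left(\frac{Q_j}{\sqrt d}\right)\ \text{ if }j\ge n\theta .
\end{equation}
For the first bound, the $\lfloor\sqrt{d/\log n}\rfloor$ terms after $q_j$ are
all $\Omega(q_j)$. For the second, use
$q_{j+t}\le q_j\prod_{i=1}^t(1+i/(n\theta))^{-1}$.

Chernoff bounds show that w.h.p., for all $j\in J$,
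\[
N_j-N_{j+1}\le2q_j+\log^2n\quad\text{and}\quad Q_{j+1}\le2N_{j+1}+\log^2n.
\]
The maximality of $k$ gives $N_k\le k$. So $Q_{j+1}=O(d)$ for $j\ge k-1$, and
(b) follows from \eqref{hazard}. It also follows that
$|W|=N_{k-1}\le k+L\le2d$.

We know that $N_{k-1}\ge k$. So for the lower bound in (c) it suffices to prove
\begin{equation}\label{anti}
\sum_{j\in J}\Pr\left(|N_j-j-1|\le\sqrt d/\log n\right)=o(1).
\end{equation}
A term with $Q_j\notin[d/2,2d]$ is $e^{-\Omega(d)}$. The other $j$ form an
interval and exceed $n\theta$. For these $j$, the variable $N_j$ is binomial
with variance $\Theta(d)$, and by \eqref{hazard} the numbers $Q_j-j-1$ decrease
in steps of size $\Omega(\sqrt d)$. Thus $O(\sqrt{\log n})$ of them have absolute
value at most $\sqrt{d\log n}$. Each of these contributes $O(1/\log n)$ to
\eqref{anti}, because the point probabilities of $N_j$ are $O(d^{-1/2})$. By
Chebyshev's inequality, the rest contribute
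$O\left(\sum_{i\ge0}(\sqrt{\log n}+i)^{-2}\right)=o(1)$.
\end{proof}

\subsection{Proof of \eqref{goal} for $d\ge n^{1/25}$}
Condition on a degree sequence as in Lemma \ref{degrees}. This fixes $k$ and $W$.
We will reveal only $O(d^2)$ pairs of half-edges. So at each step, given the
past, the revealed partner lies in a given vertex set $S$ with probability at
most $3|S|/n$.

Define the \emph{slack} of $u\in W$ to be $s(u)=\deg(u)-(k-1)$. List $W$ in
order of increasing degree and let $r(u)$ be the position of $u$. By Lemma
\ref{degrees},
\begin{equation}\label{rank}
r(u)\le\min\{(s(u)+1)L,\,2d\}.
\end{equation}
We build a frame on $W$ in this order, so that the vertices with least slack
meet the least competition.

\medskip\noindent
{\bf Construction of the frame.} In the turn of $u$, reveal one at a time the
partners of its unpaired half-edges. Suppose that a partner is at $w$.\\
{\bf Case a:} If $w\notin W$ has not been reached before, make it private to
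$u$.\\
{\bf Case b:} If $w$ is private to some $v\ne u$ and $\{u,v\}$ has no link,
remove $w$ from $A_v$ and make it the link of $\{u,v\}$.\\
{\bf Case c:} Otherwise do nothing.

\medskip
Cases a and b raise $y_u$ by one and change no other score. Let $X_u$ be the
number of edges from $u$ to $W$, including loops. Let $Y_u$ be the number of
steps in the turn of $u$ that fall under Case c with $w\notin W$. At the end,
\begin{equation}\label{score}
y_u\ge k-1+s(u)-2X_u-Y_u.
\end{equation}
By revealing the half-edges of $u$ before any others, we see that $X_u$ is
dominated by $\Bin(2d,6d/n)$.

At most $2dr(u)$ vertices are private to predecessors of $u$. So the number of
links made in the turn of $u$ is dominated by $\Bin(2d,6dr(u)/n)$. W.h.p., for
every $u$, this number is at most
\[
h(u)=\frac{24d^2r(u)}{n}+\log^2n.
\]
We stop the construction if one of these bounds is ever exceeded. Until then, a
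step that counts towards $Y_u$ must land in one of three sets:
\begin{enumerate}[(i)]
\item the links, of which there are at most $r(u)h(u)\le2dh(u)$;
\item the at most $2d$ vertices private to $u$;
\item the at most $2dh(u)$ vertices private to some $v$ already linked with $u$.
\end{enumerate}
Hence $Y_u$ is dominated by $\Bin(2d,18dh(u)/n)$. By \eqref{rank}, the binomials
that dominate $X_u$ and $Y_u$ both have mean at most
\[
\frac{36d^2h(u)}{n}=(s(u)+1)\cdot
O\left(\frac{d^{9/2}\log n}{n^2}+\frac{d^2\log^2n}{n}\right)
\le(s(u)+1)n^{-\eta}.
\]
This is where the exponent $4/9$ enters.

Call $u$ \emph{bad} if $\max\{X_u,Y_u\}\ge(s(u)+1)/3$. A binomial variable with
mean $a$ is at least $t>a$ with probability at most $(ea/t)^t$. So by Lemma
\ref{degrees}(b), the expected number of bad vertices is at most
\[
\sum_{s\ge0}2L\left(3en^{-\eta}\right)^{(s+1)/3}=O(Ln^{-\eta/3})
=o\left(\frac{\sqrt d}{\log n}\right).
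\]
By Markov's inequality and Lemma \ref{degrees}(c), w.h.p.\ $W$ contains a set
$B$ of $k$ vertices that are not bad. By \eqref{score} and {\bf F1} there is a
frame on $B$ in which every score is at least $k-1$. All of its links and
private vertices lie in $N(W)$.

We finish by applying Lemma \ref{paths} with $X=W\cup N(W)$. Clearly
$|X|=O(d^2)=o(n)$. To check the other hypothesis, fix $v\notin W$ and generate
the pairing in a different order. First reveal the half-edges of $v$. The number
that land in $W$ is dominated by $\Bin(2d,6d/n)$. Then reveal the remaining
half-edges of $W$. The number that land on neighbors of $v$ is dominated by
$\Bin(4d^2,6d/n)$. Both means are $o(d)$, so $v$ has more than $d/4$ neighbors
in $X$ with probability $e^{-\Omega(d)}$. Thus w.h.p.\ Lemma \ref{paths}
supplies the paths needed in {\bf F3}. This proves \eqref{goal} and Theorem
\ref{th2}(a). \qed

\subsection{Proof of part (b)}
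Let $\gamma=d^5/n^2$. Our assumptions give $\sqrt d\log n=o(\gamma)$ and
$\gamma=o(d)$. W.h.p.\ all degrees of $G$ are $d+O(\sqrt{d\log n})$, and then
$\kappa(G)=d+o(\gamma)$. So we only need to estimate $\sigma(G)$.

Let $B$ be a fixed set of size $k\approx d$, and now let $D=\Bin(k,p)$. Since
$kp\to0$,
\begin{equation}\label{triple}
(n-k)\bigl(\Pr(D\ge1)+\Pr(D\ge2)\bigr)
=(n-k)\left(kp-(1+o(1))\frac{k^3p^3}{6}\right)
=kd-\left(\tfrac16+o(1)\right)k\gamma .
\end{equation}
Suppose that each $w\notin B$, independently and with probability
$q\approx k^2p^2/2$, selects a uniformly random pair from $B$. As $np^2\to0$,
the expected number of distinct pairs selected is
\begin{equation}\label{double}
\binom k2\left(1-\left(1-\frac{q}{\binom k2}\right)^{n-k}\right)
=(n-k)q-\left(\tfrac14+o(1)\right)k\gamma .
\end{equation}
Fix a small $\delta>0$.

\medskip\noindent{\bf Upper bound.} Let $k=\lceil d-(\frac5{12}-\delta)\gamma\rceil$.
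Take the vertices with at least three neighbors in $B$, together with the pairs
that form the whole neighborhood in $B$ of some $w\notin B$. These cover every
edge of $H_B$, so their number bounds $\nu(B)$. Using \eqref{triple}, and
\eqref{double} with $q=\Pr(D=2)$, we get
\[
\E\Phi(B)\le kd-\left(\tfrac5{12}+o(1)\right)k\gamma
\le k^2-(\delta-o(1))k\gamma .
\]
Lemma \ref{upper} shows that w.h.p.\ $\sigma(G)<k$.

\medskip\noindent{\bf Lower bound.} Let $k=\lfloor d-(\frac5{12}+\delta)\gamma\rfloor$.
A vertex outside $B$ with exactly one neighbor in $B$ is made private to that
neighbor. A vertex with two or more selects a uniformly random ordered pair of
them and takes a uniform priority in $[0,1]$. Among the vertices that select
$(u,v)$ or $(v,u)$, the one with highest priority becomes the link of $\{u,v\}$.
Each of the others becomes private to the first member of its ordered pair.

Apply {\bf F2}, \eqref{triple}, and \eqref{double} with $q=\Pr(D\ge2)$. By
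symmetry, every $u\in B$ has
\[
\E y_u=d-\left(\tfrac5{12}+o(1)\right)\gamma\ge k+\delta\gamma/2 .
\]
The score $y_u$ depends only on the data of the vertices adjacent to $u$, and
adding one such vertex raises $y_u$ by 0 or 1. So \eqref{conc} applies with
$q=p$ and $t=\sqrt d\log n$. It shows that w.h.p.\ all scores are at least $k$.

Let $W=B$ and $X=B\cup N(B)$. W.h.p.\ $|X|\le2d^2=o(n)$. The edges outside $B$
are independent of $X$. So a vertex outside $B$ has $\Bin(k,p)$ neighbors in $B$,
and its number of neighbors in $N(B)$ is dominated by $\Bin(2d^2,p)$. Both means
are $o(d)$. Thus w.h.p.\ Lemma \ref{paths} applies, and {\bf F3} gives
$\sigma(G)\ge k$. This completes the proof of Theorem \ref{th2}. \qed

\subsection{Proof of Corollary \ref{cor2}}
By Theorem \ref{th2}(a) it suffices to estimate $\kappa(G)$, and we do this with
{\bf K2}. Given $\Lambda\approx2\e$, the number of the $n$ Poisson variables that
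are at least $j$ is binomial with mean $\approx n\Lambda^j/j!$.

For fixed $j=k-1$ this mean is $\Theta(\e^{k-1}n)$, which proves (a). For (b),
fix $\delta>0$ and let $j\approx(1\pm\delta)\log n/\log(\e^{-1}\log n)$. Then
$j\to\infty$ and
\[
\log(j!/\Lambda^j)=j\bigl(\log(j/\e)+O(1)\bigr)\approx(1\pm\delta)\log n .
\]
So the mean is $n^{\mp\delta+o(1)}$. With the upper sign, w.h.p.\ no vertex of
the kernel has degree at least $j$. With the lower sign, w.h.p.\ more than $j$
vertices do. \qed

\section{Summary and open problems}
The asymptotic value of $\sigma(G_{n,p})$ is now known from the end of the
critical window up to any constant $p<1$. For $np\le n^{4/9-\eta}$ its exact
value can be read off from the degrees of the 2-core. We have not determined
the distribution of $\sigma$ inside the critical window $np=1+O(n^{-1/3})$, or
the precise point in the range $np=n^{4/9+o(1)}$ at which $\sigma$ and $\kappa$
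separate. It would be good to have a hitting time version of Theorem
\ref{th2}(a). For $p=c/\sqrt n$, the freedom to choose the branch vertices has no
effect on the leading term, and one can ask for the second order term that it
contributes.

\end{document}
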